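\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\DA}{\mathbf{DA}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vL}{\mathbf{L}}
\newcommand{\vI}{\mathbf{I}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\al}{\operatorname{alph}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\dwn}{\mathsf{down}}
\newcommand{\trn}{\mathsf{turn}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\life}{\operatorname{life}}

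\title{The Complexity of the Word Problem for Omega-Terms over the Trotter-Weil Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Kufleitner and Wächter showed that the validity of an equation of $\omega$-terms in the $m$-th level of the Trotter-Weil Hierarchy can be tested in $\NL$ and in time $\bigO(n^7m^2)$. We obtain the optimal bounds for their setting of a fixed alphabet: for all levels and for $\DA$, the problem is $\TC$-complete and solvable in linear time. If the alphabet is part of the input, the problem is in deterministic logarithmic space for every level and for $\DA$. If the level is part of the input as well, it is $\NL$-complete.
\end{abstract}

\section{Introduction}

Many classes of regular languages correspond to classes of finite monoids that are defined by equations of $\omega$-terms. The star-free languages, for instance, correspond to the equation $x^\omega x = x^\omega$. To compare such classes, one needs to know which equations they satisfy. The \emph{word problem for $\omega$-terms} over a variety $\vV$ is to decide whether a given equation holds in every monoid of $\vV$.

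This problem was solved by Almeida for the variety $\vJ$ of $\mathcal{J}$-trivial monoids~\cite{Alm91}, and by McCammond for the aperiodic monoids~\cite{McC}; see also~\cite{HK}. For the $\mathcal{R}$-trivial monoids, Almeida and Zeitoun gave an algorithm that is linear in the length $n$ of the terms~\cite{AZ}. Moura extended their method to the variety $\DA$, with running time $\bigO((nk)^5)$ for terms of nesting depth $k$~\cite{Mou}.

The Trotter-Weil Hierarchy~\cite{TW} starts at $\vJ$ and exhausts $\DA$. Its intersection levels describe quantifier alternation in two-variable first-order logic~\cite{KWeil}. Kufleitner and Wächter~\cite{KW} proved that the word problem over every level and over $\DA$ is in $\NL$. They also gave deterministic algorithms with running time $\bigO(n^7m^2)$ for the $m$-th level and $\bigO(n^7)$ for $\DA$. To our knowledge, these bounds have not been improved. Later work treats varieties containing groups~\cite{Bor,AKW} and the separation problem~\cite{HenK}, neither of which we consider here.

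As in~\cite{KW}, the formal power is written $\pi$ from now on, which leaves $\omega$ for the order type.

\paragraph*{Results.}
The following results hold for the corners, the join levels and the intersection levels alike.
\begin{itemize}
\item Over every fixed alphabet with at least two letters, the word problem over each level and over $\DA$ is $\TC$-complete under constant-depth reductions (Theorem~\ref{thm:tc}). It is also solvable in time $\bigO(n)$ (Theorem~\ref{thm:time}). Both upper bounds allow the level to be part of the input.
\item If the alphabet $\Sigma$ is part of the input, the word problem over every fixed level (Theorem~\ref{thm:levels}) and over $\DA$ (Theorem~\ref{thm:da}) is in deterministic logarithmic space.
\item If both the alphabet and the level are part of the input, the problem is $\NL$-complete (Theorem~\ref{thm:nl}). Thus, the previous item does not extend to this case unless $\NL$ collapses to deterministic logarithmic space.
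\item In general, the running time is $\bigO(|\Sigma|^3 n)$ for $\DA$, the corners and the join levels, and $\bigO(|\Sigma|^5 n)$ for the intersection levels, independently of $m$ (Theorem~\ref{thm:time}).
\end{itemize}

We build on several earlier ideas. Reading terms as labeled linear orders goes back to~\cite{HK}. The order $\omega+\omega^*$, the rules for cutting an equation at a letter, and the description of factors by a few pointers come from~\cite{KW}. Our factorization into pieces is Almeida's normal form for $\vJ$, located inside the linear order. Our automaton is modeled on those of~\cite{AZ,Mou}; for $\mathcal{R}$-trivial monoids, the algorithm of~\cite{AZ} has a better dependence on $|\Sigma|$ than ours.

One case is not settled completely. For a fixed variety and a variable alphabet, the problem is $\TC$-hard and in logarithmic space, and we do not know its exact complexity.

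\section{Preliminaries}

\paragraph*{$\pi$-Terms.}
The $\pi$-terms over $\Sigma$ are built from $\varepsilon$ and the letters by concatenation and the formal power. A subterm $K=(\delta)^\pi$, taken at its place in the term, is a \emph{loop} with \emph{body} $\delta$. Its set of letters is $\al(K)$, and its \emph{width} is $|\al(K)|$. A loop is \emph{around} every letter and every loop that it contains, including itself. A substring of a term is read as a term by dropping its unmatched brackets and their exponents.

The input terms are $\alpha$ and $\beta$, their total length is $n$, and $\sigma=|\Sigma|$. Equations with different letters on their two sides fail in $\vJ$. Hence, we may assume $\al(\alpha)=\al(\beta)=\Sigma$.

\paragraph*{Generalized Words.}
Replacing each exponent $\pi$ in a term $\delta$ by the order type $\omega+\omega^*$ gives a labeled linear order $\sem{\delta}$, called a \emph{term word}. Every position has an \emph{origin}, which is a letter occurrence of $\delta$. The position lies in an \emph{occurrence} of each loop around its origin. Such an occurrence consists of \emph{iterations} of the body, which form an $\omega$-part followed by an $\omega^*$-part. The cut between the two parts is the \emph{center} of the occurrence. We call it a \emph{$B$-center} if the loop has alphabet $B$. The following observation will be used often.

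\begin{fact}\label{f:origin}
Let $p<q$ be positions with the same origin, and let $K$ be the outermost loop in which they lie in different iterations. Then the letters from $p$ to $q$ form the set $\al(K)$.
\end{fact}

A \emph{factor} is an interval that is empty or has a first and a last position. Factors of term words are term words. A \emph{$B$-factor} is a factor all of whose letters are in $B$. A nonempty term word with alphabet $A$ is \emph{full} if it has every finite word over $A$ as a scattered subword. By induction on terms, this holds if and only if it contains an $A$-center.

\paragraph*{Monoids and Complexity.}
Monoids are finite, apart from free monoids, and varieties are varieties of finite monoids. In a monoid, $\pi$ is interpreted as the idempotent power. Green's relations are denoted by $\mathcal{R}$ and $\mathcal{L}$; see~\cite{Alm94} for background. By $\TC$ we mean the uniform class, which is captured by first-order logic with counting~\cite{BIS}. Running times refer to a random access machine with logarithmic word size.

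\section{The Trotter-Weil Hierarchy}

For elements $x,y$ of a monoid $M$, let $x\sim_K y$ if $ex=ey$ holds for all idempotents $e$ with $ex\gR e$ or $ey\gR e$. The congruence $\sim_D$ is the mirror image, defined using $xe\gL e$. Put $\vR_1=\vL_1=\vJ$ and
\[
M\in\vR_{m+1}\iff M/{\sim_K}\in\vL_m,\qquad
M\in\vL_{m+1}\iff M/{\sim_D}\in\vR_m .
\]
These varieties are the \emph{corners}. The \emph{join levels} are $\vR_m\vee\vL_m$, and the \emph{intersection levels} are $\vI_m=\vR_{m+1}\cap\vL_{m+1}$. We have $\vI_1=\vJ$ and $\vR_m\vee\vL_m\subseteq\vI_m$, and the union of all levels is $\DA$. An equation holds in $\vR_m\vee\vL_m$ if and only if it holds in both corners.

Let $\vV$ be a level or $\DA$. By~\cite[Theorem~4]{KW}, whether $\alpha=\beta$ holds in $\vV$ depends only on the words $u=\sem{\alpha}$ and $v=\sem{\beta}$. We write $u=_{\vV}v$ if it does. This relation is a congruence. It preserves the set of scattered subwords and, therefore, fullness. We need the following rules, which are contained in Definition~1, Theorem~4 and Lemma~13 of~\cite{KW}. Their mirror images hold as well.

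\begin{fact}\label{f:cut}
Let $m\ge2$ and $u=_{\vV}v$. Let $u=u_0au_1$ and $v=v_0av_1$ be the factorizations at the first $a$.
\begin{enumerate}
\item[(a)] If $\vV$ is $\vR_m$ or $\DA$, then $u_0=_{\vV}v_0$ and $u_1=_{\vV}v_1$.
\item[(b)] If $\vV=\vI_m$, then $u_1=_{\vV}v_1$. If, in addition, the last $b$ of $u$ precedes its first $a$, then the same is true in $v$, and the factors strictly between these two positions are equal in $\vI_{m-1}$.
\end{enumerate}
\end{fact}

The next properties of $\DA$ are standard; see~\cite{Alm94,TT}.

\begin{fact}\label{f:da}
Let $M\in\DA$ and let $h\colon A^*\to M$ be a homomorphism. The minimal ideal of $h(A^*)$ is a rectangular band. For some $k$, it contains the image of every word that has all words of length $k$ over $A$ as scattered subwords. Moreover, for every idempotent $e$ and every $x\in M$, the conditions $ex\gR e$, $xe\gL e$ and $exe=e$ are equivalent.
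\end{fact}

In particular, full words are idempotent in $\DA$. A term is \emph{reduced} if it has no loop with empty alphabet and no two distinct nested loops with the same alphabet. We can reduce a term by deleting the brackets and exponents of all loops that have empty alphabet or properly contain a loop with the same alphabet. This preserves its value in $\DA$. It can be done in $\TC$, or in time $\bigO(\sigma n)$. From now on, all terms are reduced, so their nesting depth is at most the number of their letters.

\section{Factorizations and Equations}

\paragraph*{Rays, Blocks and Pieces.}
Let $u$ be full with alphabet $A$. Its \emph{$X$-ray} $X(u)$ is the part before the first $A$-center, and its \emph{$Y$-ray} $Y(u)$ is the part after the last $A$-center. We call $X$ and $Y$ the \emph{directions}. The loop to which the center in question belongs is the \emph{loop of the ray}. An $X$-ray has the form $yk^\omega$, where $y$ is a term word and $k$ is the word of the body of its loop. Definitions and statements for $X$-rays are always meant to include their mirror images for $Y$-rays.

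A \emph{block} of a term word or of a ray is a maximal full factor. A position in no block is \emph{free}. A block with alphabet $B$ is a maximal $B$-factor, and its $B$-centers lie in no other block. Hence, the blocks are linearly ordered, and only neighboring blocks can intersect. If there is no free position between two neighboring blocks, their possibly empty intersection is called an \emph{overlap}.

The blocks of $\sem{\delta}$ are easy to find. For each outermost loop $Q$ of $\delta$, consider the maximal $\al(Q)$-factor around its occurrence. This factor is delimited by the nearest letters outside $\al(Q)$ in the string $\delta$. The left one is taken in the last iterations of the loops around it, and the right one in the first iterations. The blocks are the maximal ones among these finitely many factors.

The \emph{$X$-factorization} of a term word or of an $X$-ray is obtained by cutting after every block and after every free position. Its factors are the \emph{pieces}. Equivalently, each piece is the longest full prefix of what remains, or the first letter if there is no full prefix. A full piece is a block without its left overlap, and it has the same alphabet as that block. The \emph{pattern} is the sequence that records the letter of each free piece and the alphabet of each full piece.

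The $Y$-factorization is the mirror image. For a term word, both factorizations have the same pattern, and this pattern is Almeida's normal form. His theorem thus reads as follows.

\begin{fact}[\cite{Alm91}]\label{f:j}
We have $u=_{\vJ}v$ if and only if $u$ and $v$ have the same pattern.
\end{fact}

\paragraph*{The Corners.}
For $X$-rays $r$ and $r'$, let $r\sim_1 r'$ if they have the same alphabet. For $m\ge2$, let $r\sim_m r'$ if they have the same pattern and corresponding pieces are equal in $\vR_m$. For $Y$-rays, we use $\vL_m$ instead.

\begin{lemma}\label{l:pieces}
Let $m\ge2$ and $u=_{\vR_m}v$. Then the $X$-factorizations of $u$ and $v$ have the same pattern, and corresponding pieces are equal in $\vR_m$. The first positions of corresponding pieces are reached by the same sequence of steps ``go to the next $a$''. If $u$ and $v$ are full, all of this also holds for $X(u)$ and $X(v)$.
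\end{lemma}
\begin{proof}
Consider either the two words or the two rays. In the former case, we may assume that the words are neither empty nor full. Suppose that the first piece $t$ on the side of $u$ is full, and let $a\notin\al(t)$ be the letter after it. By Fact~\ref{f:cut}(a), we have $v=v_0av_1$ with $v_0=_{\vR_m}t$. So the first piece on the side of $v$ is full, and its alphabet contains $\al(t)$. By symmetry, the two alphabets are equal, and this piece is $v_0$. If neither first piece is full, cutting at the first letter of $u$ shows that $v$ begins with the same letter. In both cases, Fact~\ref{f:cut}(a) shows that the remaining suffixes are equal in $\vR_m$, and we repeat the argument.
\end{proof}

\begin{lemma}\label{l:full}
Let $m\ge2$ and let $u,v$ be full. Then $u=_{\vR_m}v$ if and only if $X(u)\sim_m X(v)$ and $Y(u)\sim_{m-1}Y(v)$.
\end{lemma}
\begin{proof}
We first show that $u=_{\vR_m}v$ is equivalent to the conjunction of $X(u)\sim_mX(v)$ and $u=_{\vL_{m-1}}v$. These conditions are necessary by Lemma~\ref{l:pieces} and $\vL_{m-1}\subseteq\vR_m$. Conversely, assume them, let $A$ be the common alphabet, and let $h\colon A^*\to M\in\vR_m$. Sufficiently long products of initial pieces of $X(u)$ and $X(v)$ have the same image $e$, which lies in the minimal ideal of $h(A^*)$. Hence, $e$ is idempotent, $h(u)=eh(u)\gR e$ and $h(v)=eh(v)$. Since $M/{\sim_K}\in\vL_{m-1}$, we have $h(u)\sim_Kh(v)$. This gives $eh(u)=eh(v)$, as required.

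For $m=2$, the condition $u=_{\vL_1}v$ says that the alphabets agree. For $m>2$, induction and symmetry turn $u=_{\vL_{m-1}}v$ into $Y(u)\sim_{m-1}Y(v)$ and $X(u)\sim_{m-2}X(v)$. The last condition follows from $X(u)\sim_mX(v)$.
\end{proof}

\paragraph*{The Intersection Levels.}
These levels differ from the join levels only in what they see of the overlaps.

\begin{lemma}\label{l:inter}
Let $m\ge2$. Then $u=_{\vI_m}v$ if and only if $u=_{\vR_m\vee\vL_m}v$ and corresponding overlaps of $u$ and $v$ are equal in $\vI_{m-1}$.
\end{lemma}
\begin{proof}
Either side implies $u=_{\vR_m\vee\vL_m}v$, so Lemma~\ref{l:pieces} and its mirror image apply. The \emph{core} of a block is the block without its overlaps. It is full, it is a prefix of the block's $X$-piece and a suffix of its $Y$-piece, and it has the same alphabet as the block. Each word is a product of free letters, cores and overlaps.

Let $u=_{\vI_m}v$, and consider an overlap of blocks with alphabets $A_1$ and $A_2$. It is preceded by a letter $b\notin A_2$ and followed by a letter $a\notin A_1$. By Lemma~\ref{l:pieces}, these letters are the same in $v$. Moreover, the first position of the left core is reached by the same forward steps in both words, and the last position of the right core by the same backward steps. By Fact~\ref{f:cut}(b) and its mirror image, the factors strictly between these positions are equal in $\vI_m$. In each of them, the overlap is the part between the last $b$ and the first $a$. The second part of Fact~\ref{f:cut}(b) gives the claim.

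For the converse, let $h$ be a homomorphism to $M\in\vI_m$. By Lemma~\ref{l:pieces}, corresponding cores have $\sim_m$-equivalent $X$-rays and $\sim_m$-equivalent $Y$-rays. By Lemma~\ref{l:full}, they are equal in $\vR_m$ and in $\vL_m$. Their images $e,e'$ are therefore idempotents with $e\sim_Ke'$ and $e\sim_De'$. Hence, $e=ee'=e'$.

Now let $x,x'$ be the images of corresponding overlaps, and let $e,f$ be the images of the adjacent cores. It remains to show $exf=ex'f$. We argue as in~\cite{KWeil,KW}. The quotient of $M$ by the join of $\sim_K$ and $\sim_D$ lies in $\vR_m\cap\vL_m=\vI_{m-1}$. So $x$ and $x'$ are connected by a chain of $\sim_K$- and $\sim_D$-steps. By Fact~\ref{f:da}, we have $exe=e$ and $fxf=f$. A step $x\sim_Ky$ then gives $ex=ey$ and $fx=fy$, and a step $x\sim_Dy$ gives $xe=ye$ and $xf=yf$. In both cases, $eye=e$, $fyf=f$ and $exf=eyf$. Induction along the chain completes the proof.
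\end{proof}

\begin{example}
The word of $(abx)^\pi\,ab\,(yab)^\pi$ has two blocks, with overlap $ab$. Replacing the overlap by $ba$ gives an equation that holds in $\vR_2\vee\vL_2$ but not in $\vI_2$.
\end{example}

A substring of a term is \emph{enclosed} if it is directly preceded and followed by letters that do not occur in it.

\begin{lemma}\label{l:enclosed}
Every overlap of $\sem{\delta}$ is the word of an enclosed substring of $\delta$.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be the positions just before and just after the overlap. Their letters do not occur in it. No block contains both positions, so no loop occurrence does. A loop occurrence around $p$ thus ends before $q$, and $p$ lies in its last iteration because the letter of $p$ is not repeated. Symmetrically, $q$ lies in first iterations. Hence, the overlap is the word of the substring between the two origins.
\end{proof}

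\section{A Finite Automaton}

\paragraph*{Transitions.}
Let $r$ be an $X$-ray with first piece $t$. The \emph{label} of $r$ is the first entry of its pattern, and $\nxt(r)$ is the ray obtained by removing $t$. If $t$ is full, we also define
\[
\dwn(r)=X(t)\qquad\text{and}\qquad\trn(r)=Y(t).
\]
For $Y$-rays, pieces are counted from the right, $\dwn$ yields a $Y$-ray and $\trn$ yields an $X$-ray. A \emph{path} is a sequence of transitions. On a pair of rays, it acts on both components.

Let $\#$ be a new letter. The two rays of $\sem{(\alpha\#)^\pi}$ are the \emph{$X$-root} and the \emph{$Y$-root} of $\alpha$.

\begin{proposition}\label{p:paths}
For $m\ge2$, the equation $\alpha=\beta$ fails in $\vR_m$ if and only if some path with at most $m-2$ turns leads from the pair of $X$-roots to a pair of rays with different labels. For $\vL_m$, the same holds with the $Y$-roots. For $\DA$, all paths are allowed, and for $\vJ$, only $\nxt$ may be used.
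\end{proposition}
\begin{proof}
By Lemma~\ref{l:full} and induction on the size of the alphabet, $r\sim_mr'$ fails if and only if such a path starts at $(r,r')$. The pieces of the $X$-root of $\alpha$ are those of $\sem{\alpha}$ followed by $\#$, repeated periodically. By Lemma~\ref{l:pieces}, the $X$-roots are therefore $\sim_m$-equivalent if and only if $\alpha=\beta$ holds in $\vR_m$. The statement on $\DA$ follows by taking all $m$, and the one on $\vJ$ is Fact~\ref{f:j}.
\end{proof}

Every $\dwn$ and every $\trn$ shrinks the alphabet, so a path contains at most $\sigma$ of them. In particular, we may always assume $m\le\sigma+2$.

\paragraph*{Names.}
Let $\gamma=(\alpha\#)^\pi$. An $X$-ray with alphabet $A$ inside $\sem{\gamma}$ is \emph{tame} if its first position satisfies
\begin{equation}\label{e:tame}
\text{it lies in the $\omega$-part of every loop around it whose alphabet is contained in $A$.}
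\end{equation}
The roots are tame.

\begin{lemma}\label{l:tame}
All transitions preserve tameness. Moreover, $\nxt$ and $\dwn$ preserve condition~\eqref{e:tame} for every fixed set $A$.
\end{lemma}
\begin{proof}
The transition $\dwn$ does not move the first position. Let $t$ be the first piece of $r$, and let $q$ be the first position of $\nxt(r)$. Suppose that $q$ lies in the $\omega^*$-part of a loop occurrence with alphabet contained in $A$. By~\eqref{e:tame} for $r$, the center of this occurrence lies in $t$. Then $t$ is full and contains the letter of $q$, so it is not the longest full prefix. This is a contradiction.

Finally, a full piece $t$ is followed by a letter outside $\al(t)$. So its last position is the last position of every loop occurrence around it whose alphabet is contained in $\al(t)$. Hence, $\trn(r)$ is tame.
\end{proof}

The \emph{name} of a tame $X$-ray consists of its direction and the triple $(i,P,K)$. Here, $i$ is the origin of its first position, $K$ is its loop, and $P$ is the innermost loop of which a single occurrence contains the whole ray.

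\begin{lemma}\label{l:names}
There are $\bigO(\sigma^2n)$ names. A tame ray $yk^\omega$ and the origins of its positions are determined by its name, and terms for $y$ and $k$ can be computed from the name in logarithmic space. Labels and transitions can be computed on names in logarithmic space. After a preprocessing in time $\bigO(\sigma n)$, they can also be computed in time $\bigO(\sigma)$.
\end{lemma}
\begin{proof}
Let $r$ be a tame $X$-ray with alphabet $A$, first position $p$ and triple $(i,P,K)$. The ray leaves every loop around $i$ that lies properly inside $P$. If the alphabet of such a loop is contained in $A$, then $p$ lies in its $\omega$-part, and the current iteration is followed by a copy of the whole occurrence. Otherwise, $p$ lies in its last iteration. Afterwards, $r$ continues in the body of $P$. If $K\ne P$, then $r$ contains no complete iteration of $P$, and $K$ is the first loop of width $|A|$ that begins after $i$ when the body of $P$ is read cyclically. Thus, $y$ is the word of a concatenation of $\bigO(\sigma)$ substrings of $\gamma$, which can be read off the name. Also, the triple is determined by $i$ and the widths of $P$ and $K$. This bounds the number of names.

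Let $Q$ be the outermost loop around $i$ whose alphabet is a proper subset of $A$. If $Q$ exists, the first piece contains the rest of its occurrence. The end and the alphabet of this piece do not change if we start reading at the opening bracket of $Q$ instead of at $i$. Let the \emph{route} be the substring from this starting point to the end of the body of $P$, followed by the body of $P$.

Take the largest $s<|A|$ such that the first loop of width $s$ on the route ends before the $(s+1)$-st distinct letter of the route appears. If there is no such $s$, the first piece is a letter, and $\nxt(r)$ starts at the second letter of the route. Otherwise, the loop just found is the loop of $\dwn(r)$, and $\nxt(r)$ starts at that $(s+1)$-st letter. The ray $\trn(r)$ starts at the preceding letter, and its loop is the last loop of width $s$ completed on the route up to there. The middle entry of a new triple is $P$ if the new ray crosses between the two parts of the route. Otherwise, it is the innermost loop around the other two entries.

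All of this can be done in logarithmic space. For the time bound, we precompute two tables. For every place in $\gamma$ and both directions, one lists the nearest occurrences of all letters in their order, and the other gives the nearest loop of each width. We also number the alphabets of the loops by radix sort. A transition then requires merging two lists and $\bigO(\sigma)$ further look-ups.
\end{proof}

From now on, we identify tame rays with their names, and $N=\bigO(\sigma^2n)$ bounds the number of names for either input term. A pair of rays has at most $N^2$ distinct images under the powers of $\nxt$. We call the sequence of these images its \emph{orbit}.

\section{Threshold Circuits}

\begin{theorem}\label{thm:tc}
Fix an alphabet with at least two letters. The word problem for $\pi$-terms over each of $\vR_m$, $\vL_m$, $\vR_m\vee\vL_m$, $\vI_m$ and $\DA$ is $\TC$-complete under constant-depth Turing reductions. It remains in $\TC$ if $m$ is part of the input.
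\end{theorem}
\begin{proof}
Brackets can be matched by counting. The description of the blocks of $\sem{\delta}$ given above is then first-order, and the pieces can be numbered by counting. As the nesting depth is bounded, every piece is the word of a concatenation of boundedly many substrings of $\delta$. So, from $\delta$ and $j$, we can compute a term for the $j$-th piece in $\TC$. If this piece is full, we obtain terms describing its two rays by splitting at the first or last loop with its alphabet.

In a ray $yk^\omega$, every iteration of $k$ contains the end of a piece. Hence, the first $j$ pieces of the ray are those of the term word $yk^j$. For polynomially bounded $j$, we can thus carry out $\nxt^j$, followed by $\dwn$, by $\trn$ or by reading the label, in $\TC$.

In Proposition~\ref{p:paths}, it suffices to consider paths with at most $N^2$ consecutive $\nxt$-steps. Such a path is described by at most $\sigma+1$ numbers and at most $\sigma$ choices between $\dwn$ and $\trn$. There are polynomially many of these paths, and we evaluate them in parallel in $\sigma+1$ rounds. This covers $\DA$, the corners and the join levels. For $\vI_m$, Lemmas~\ref{l:inter} and~\ref{l:enclosed} add a recursion of bounded depth.

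For hardness, map a bit string $x=x_1\cdots x_k$ to the term $\alpha_x=b^\pi c_1b^\pi\cdots c_kb^\pi$, where $c_i=a$ if $x_i=1$ and $c_i=b$ otherwise. If $x$ and $y$ have equally many ones, then $\alpha_x=\alpha_y$ holds in all aperiodic monoids. Otherwise, the patterns differ, and the equation fails in $\vJ$. The majority function is a disjunction of such comparisons.
\end{proof}

\section{Logarithmic Space for the Levels}

From now on, the alphabet is part of the input. A path may then contain many $\dwn$-steps, and there are exponentially many paths to consider. As long as no turn occurs, however, the target of a path determines almost all of it.

\begin{lemma}\label{l:after}
Let $r$ be a tame $X$-ray, let $q$ be reachable from $r$ without turns, and suppose that $\dwn(q)$ has loop $L$. Then $\nxt(q)$ depends only on $r$ and $L$, and it can be computed from them in logarithmic space.
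\end{lemma}
\begin{proof}
Let $c$ be the center at which $\dwn(q)$ ends. The ray $\nxt(q)$ starts at the first letter outside $\al(L)$ after $c$. It ends at the first center $c'$ after $c$ whose alphabet properly contains $\al(L)$ and contains all letters between $c$ and $c'$. Indeed, the end of $q$ is such a center, and an earlier one would give a full prefix of $q$ longer than its first piece. So $\nxt(q)$ is determined by the part of $r$ to the right of $c$.

The center $c$ lies in the $\omega$-part of every loop properly around $L$ whose alphabet is contained in $\al(r)$. Otherwise, by Lemma~\ref{l:tame}, the center of that loop would lie in the first piece of $q$, although its alphabet is larger. By Fact~\ref{f:origin}, two occurrences of $L$ whose centers lie in $r$ differ only in the iterations of loops with alphabet contained in $\al(r)$. If both lie in the $\omega$-parts of these loops, they are followed by the same word with the same origins. This proves the first claim.

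The ray from the beginning of such an occurrence to the end of $r$ is tame, and its name can be read off the route of $r$. We apply $\dwn$ to it repeatedly until the loop becomes $L$. The last ray before this happens can be used in place of $q$.
\end{proof}

\begin{lemma}\label{l:reach}
One can decide in logarithmic space whether a path without turns leads from a given pair $(r,r')$ of tame rays to a given pair $(s,s')$.
\end{lemma}
\begin{proof}
Suppose that the $\dwn$-steps of a path from $r$ to $s$ lead to rays with loops $L_1,\dots,L_k$. Then $L_k$ is the loop of $s$. Let $x_\ell$ be the ray that Lemma~\ref{l:after} assigns to $r$ and $L_\ell$. Its loop is $L_{\ell-1}$, where $L_0$ is the loop of $r$. So $k$ and all $L_\ell$ and $x_\ell$ are independent of the path, and they can be computed backwards from $s$. In the same way, we obtain $L'_\ell$ and $x'_\ell$ from $r'$ and $s'$. We reject if one of these computations fails or if the two values of $k$ differ.

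An \emph{$\ell$-exit} is a pair on which $\dwn$ yields rays with loops $L_\ell$ and $L'_\ell$. On every $\ell$-exit reachable from $(r,r')$, the transition $\nxt$ yields $(x_\ell,x'_\ell)$. Let $b_\ell$ be the first $\ell$-exit on the orbit of $(x_\ell,x'_\ell)$, if there is one. Then, on the orbit of any reachable pair, every $\ell$-exit after the first one equals $b_\ell$.

The \emph{sources} are $(r,r')$, with index $0$, and the pairs $\dwn(b_\ell)$, with index $\ell$. The \emph{run} from a source with index $j$ proceeds deterministically. For $\ell=j+1,\dots,k$, it follows the current orbit to the first $\ell$-exit and applies $\dwn$. In that case, we say that it \emph{passes} $\ell$. It stops if there is no such exit. We claim that $(s,s')$ is reachable if and only if
\begin{enumerate}
\item every $\ell\in\{1,\dots,k\}$ is passed by some run, and
\item $(s,s')$ lies on the orbit of the final pair of a run that passes $k$ or starts with index $k$.
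\end{enumerate}

Consider a path to $(s,s')$. At its $\ell$-th $\dwn$-step, it either uses the first $\ell$-exit or moves to the source with index $\ell$. By induction, the pair reached after each $\dwn$-step lies on a run. The orbit of this pair contains the next exit, or it contains $(s,s')$ in the end. This gives both conditions.

Conversely, assume the first condition. We show by induction on $\ell$ that all sources are reachable. Some run from a source with smaller index passes $\ell$. So $(x_\ell,x'_\ell)$ is reachable, and hence so is $\dwn(b_\ell)$ if it exists. Now the second condition shows that $(s,s')$ is reachable.

There are at most $k+1$ runs, and each can be followed in logarithmic space.
\end{proof}

\begin{theorem}\label{thm:levels}
For every fixed $m$, the word problems for $\pi$-terms over $\vR_m$, $\vL_m$, $\vR_m\vee\vL_m$ and $\vI_m$ are in deterministic logarithmic space, even if the alphabet is part of the input.
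\end{theorem}
\begin{proof}
For $\vJ$, we follow one orbit. For the other corners, we use Proposition~\ref{p:paths}. We try all choices for the final pair and for the at most $m-2$ pairs at which the path turns, and we test the segments between them by Lemma~\ref{l:reach}. This also handles the join levels. For $\vI_m$, Lemmas~\ref{l:inter} and~\ref{l:enclosed} add a recursion of constant depth.
\end{proof}

\section{Logarithmic Space for \texorpdfstring{$\DA$}{DA}}

For $\DA$, the number of turns is unbounded, so we need a different argument. We compute a certificate for the equation under the assumption that the equation holds, and then we verify this certificate. Let $u=\sem{(\alpha\#)^\pi}$ and $v=\sem{(\beta\#)^\pi}$.

\paragraph*{Closed Sets of Nodes.}
A \emph{node} is a pair of tame rays with the same direction, one in $u$ and one in $v$. If the $j$-th pieces of both rays are full, consider the two blocks to which these pieces belong. Their $X$-rays form a node, and so do their $Y$-rays. These rays are tame because each starts where the given ray starts or next to a letter outside its alphabet. We call the two nodes \emph{children} of the given one. The $j$-th block is determined by the pieces $j-1$ and $j$. Hence, it suffices to consider $j\le N^2+1$, and the children can be computed in logarithmic space.

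A set of nodes is \emph{closed} if, for each of its nodes, the two rays have the same pattern and all children belong to the set. In a closed set, the rays of every node are $\sim_m$-equivalent for all $m$. This follows by induction on the alphabet. Corresponding blocks are equal in $\DA$ by Lemma~\ref{l:full}. A full piece is its block, or the suffix of its block from the first letter outside the preceding block's alphabet. So corresponding pieces are equal in $\DA$ by Fact~\ref{f:cut}(a).

It therefore suffices to compute a set of nodes in logarithmic space which is closed and contains the pair of $X$-roots whenever $\alpha=\beta$ holds in $\DA$. We accept if and only if the computed set has these two properties. \emph{For the rest of this section, assume that $\alpha=\beta$ holds in $\DA$.} On other inputs, the procedures below still halt in logarithmic space, and their output is irrelevant.

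\paragraph*{Twins and Matches.}
A \emph{ranker}~\cite{STV,WI} starts at one end of a word and performs a sequence of steps ``go to the next $a$'' or ``go to the previous $a$''. By Fact~\ref{f:cut}(a) and induction on the number of steps, any finite set of rankers behaves alike on $u$ and $v$. The same rankers are defined, they reach positions in the same order, and the factors between these positions are equal in $\DA$. Positions reached by the same ranker are said to \emph{correspond}. The maximal $B$-factors around corresponding positions have corresponding ends, so they are equal in $\DA$. We also note that
\begin{equation}\label{e:dead}
\text{no ranker reaches a position between two $B$-centers of a $B$-factor,}
\end{equation}
since a step to a letter of $B$ cannot cross a $B$-center.

A \emph{twin} is a pair of maximal $B$-factors around corresponding positions which are full with alphabet $B$, for some $B$. The $X$-rays of a twin form a node, and so do its $Y$-rays. Let $S$ be the set of all these nodes. Since $(u,v)$ is a twin, $S$ contains both pairs of roots. By Lemma~\ref{l:pieces}, corresponding blocks in the rays of a twin are twins again, so $S$ is closed. We will compute $S$.

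Let $L$ and $L'$ be loops of $\alpha$ and $\beta$ with the same alphabet $C$. Their \emph{parent} is the innermost pair $(P,P')$ of loops properly around them that have a common alphabet. We denote this alphabet by $A$. A \emph{match} is a twin $(F,F')$ whose $X$-rays or whose $Y$-rays have the loops $(L,L')$. It \emph{yields} the one or two nodes with these loops. By Fact~\ref{f:origin}, $F$ contains exactly one occurrence of $L$. When we say that $F$ lies in some iteration of a loop, we refer to this occurrence.

Let $B$ be the alphabet of a loop around $L$ or around $L'$. The maximal $B$-factors around $F$ and $F'$ form a twin, which we denote by $(F_B,F'_B)$. If $B\ne C$, then by~\eqref{e:dead} the match lies in the $X$-rays or in the $Y$-rays of this twin. For $B=A$, these rays have the loops $(P,P')$. So every match lies in a node of $S$ with loops $(P,P')$. Moreover,
\begin{equation}\label{e:span}
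\text{two distinct matches in such a node span a factor with alphabet $A$.}
\end{equation}
Indeed, by Fact~\ref{f:origin}, the alphabet of the spanned factor belongs both to a loop properly around $L$ and to a loop properly around $L'$, and it is contained in $A$.

Let $\nu\in S$ have the loops $(P,P')$. The nodes yielded by the matches in $\nu$ are its \emph{successors}. Consider the first match in $\nu$, counted in the direction of $\nu$. If it yields a node with the same direction as $\nu$, we denote this node by $\cont(\nu)$.

\begin{lemma}\label{l:succ}
The successors of $\nu$ and the node $\cont(\nu)$ depend only on the names in $\nu$ and on $(L,L')$. They can be computed in logarithmic space.
\end{lemma}
\begin{proof}
Every match in $\nu$ lies in a pair of corresponding blocks, and by~\eqref{e:span} such a pair contains at most one match. We examine the blocks in order, up to index $N^2+1$. It remains to find the match inside a twin $(G,G')$ with alphabet $B\subsetneq A$, where the twin is given by its two nodes.

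If $B=C$, we inspect the loops of these nodes. If $C\not\subseteq B$, there is no match. Otherwise, by the choice of $A$, one of $L$ and $L'$ has no loop with alphabet $B$ around it; say that it is $L$. Let $Q$ be the outermost loop around $L$ with $\al(Q)\subsetneq B$. By Fact~\ref{f:origin}, $G$ contains at most one occurrence of $Q$. If the twin contains a match, this occurrence contains the match's occurrence of $L$. By~\eqref{e:dead}, it then lies in a ray of $G$, and hence in a block of this ray. Every block containing it contains the match. We move to the first such block and its partner in $G'$, or stop if there is none. The alphabet has become smaller, and we repeat. Only the current names have to be stored.
\end{proof}

The key point is that almost all successors of a node are independent of this node.

\begin{lemma}\label{l:key}
Let $\nu,\mu\in S$ have the same direction and the loops $(P,P')$, and suppose that $\nu$ contains a match. Then every successor of $\mu$ other than $\cont(\mu)$ is a successor of $\nu$.
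\end{lemma}
\begin{proof}
We first study loops with incomparable alphabets. Then we treat the later matches of $\mu$, and finally the successors with the opposite direction. By symmetry, we may choose the direction of $\nu$ and $\mu$ separately in the last two steps.

\medskip\noindent\emph{Step 1: incomparable loops.}
Let $Q$ and $Q'$ be loops around $L$ and $L'$ with incomparable alphabets $B$ and $D$, and let $(F,F')$ be a match. Neither of $F_B$ and $F_D$ contains the other. Suppose that $F_B$ begins and ends before $F_D$. Then $F_B$ has only letters from $D$ after $F$, and $F'_D$ has only letters from $B$ before $F'$. Hence:
\begin{enumerate}
\item[(i)] $F$ lies in the last iteration of $Q$, all letters of $Q$ after $L$ belong to $D$, and $F'$ lies in the first iteration of $Q'$.
\end{enumerate}
In the opposite case, we obtain:
\begin{enumerate}
\item[(ii)] $F$ lies in the first iteration of $Q$, and all letters of $Q$ before $L$ belong to $D$; moreover, $F'$ lies in the last iteration of $Q'$, and all letters of $Q'$ after $L'$ belong to $B$.
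\end{enumerate}
If (i) held for one match and (ii) for another, we would have $B\subseteq D$. So the same alternative holds for all matches.

\medskip\noindent\emph{Step 2: later matches.}
Let $\nu$ and $\mu$ have direction $X$. Let $Q$ and $Q'$ be the outermost loops around $L$ and $L'$ that lie properly inside $P$ and $P'$, and let $B$ and $D$ be their alphabets. If $B$ and $D$ are comparable, choose a letter $a\in A\setminus(B\cup D)$. Otherwise, choose $a\in B\setminus D$ in case (i) and $a\in D\setminus B$ in case (ii). Then $a\notin C$. For every match, the first $a$ after $F$ is the first $a$ after the occurrence of $Q$, and likewise for $F'$ and $Q'$. These two positions correspond. The parts $z$ and $z'$ of the two rays after them, including their origins, are the same for all matches in $\nu$ and in $\mu$.

By~\eqref{e:span}, any later match of $\mu$ lies in the copy of $(z,z')$ that follows its first match. Take a ranker that reaches a position of this later match. It cannot enter $z$ from the right, because $z$ is a word over $A$ that ends at an $A$-center. So it enters $z$ for the last time by a forward step to the first occurrence of some letter in $z$. From this step on, it can be executed starting at the $a$ before $z$, and it stays inside $z$. The same is true for $z'$. We now execute these steps in the copy of $(z,z')$ that follows a match of $\nu$. They lead to corresponding positions, and the maximal $C$-factors around these form a match of $\nu$ that yields the same nodes.

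\medskip\noindent\emph{Step 3: the opposite direction.}
Let $\nu$ and $\mu$ have direction $Y$, and let $(F,F')$ and $(G,G')$ be matches in $\nu$ and $\mu$. They lie in the $\omega^*$-parts of $P$ and $P'$, so not in the first iterations. We claim that, for every loop strictly between $L$ and $P$, the factor $F$ lies in the first iteration if and only if $G$ does, and likewise on the side of $v$. Given the claim, $F$ and $G$ agree up to their occurrences of $L$, including origins, and the same holds for $F'$ and $G'$. So the two matches yield the same $X$-node, or neither yields one. Together with Step~2, this proves the lemma.

Suppose that the claim fails, and choose a violating loop of maximal width. Without loss of generality, it is a loop $Q$ around $L$, and $F$ lies in its first iteration while $G$ does not. Let $B=\al(Q)$. By Step~1, $B$ is comparable with the alphabet of every loop around $L'$. By the choice of $A$, it is equal to none of them. Let $Q'$ be the outermost loop around $L'$ whose alphabet $D$ is contained in $B$, and put $e=\sem{Q'}$.

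By the maximality of $Q$, the words $F_B$ and $G_B$ have a common prefix $y\sem{Q}$, and $F'_B$ and $G'_B$ have a common prefix $y'e$. Here, the displayed loop occurrences are those around the occurrences of $L$ and $L'$ in the matches. Let $w$ be the prefix of $F_B$ that ends with $F_D$, and let $\tilde w$ be the prefix of $G_B$ that ends with $G_D$. Both correspond to words that consist of $y'e$ followed by letters from $D$. Hence,
\[
w\;=_{\vJ}\;y'e\;=_{\vJ}\;\tilde w\;=_{\vJ}\;\tilde we .
\]
Inside $y\sem{Q}$, the occurrence of $L$ belonging to $F$ lies in an earlier iteration of $Q$ than the one belonging to $G$. By Fact~\ref{f:origin}, they span all letters of $B$. As $D\subsetneq B$, it follows that $\tilde w=wg$ with $\al(g)\cup D=B$. We obtain $w=_{\vJ}wge$, and thus $w=_{\vJ}w(ge)^k$ for all $k$. So $w$ is full with alphabet $B$.

On the other hand, $F$ lies before the center of $Q$. By~\eqref{e:dead}, it lies in $X(F_B)$, and so does $F_D$. Therefore, $w$ contains no $B$-center, a contradiction.
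\end{proof}

\begin{theorem}\label{thm:da}
The word problem for $\pi$-terms over $\DA$ is in deterministic logarithmic space, even if the alphabet is part of the input.
\end{theorem}
\begin{proof}
It remains to list the nodes of $S$ with a given pair of loops. Taking parents repeatedly gives a chain of loop pairs $(P_0,P'_0),\dots,(P_k,P'_k)$ from the two outermost loops down to the given pair. Let \emph{layer} $\ell$ consist of the nodes of $S$ with loops $(P_\ell,P'_\ell)$. Layer $0$ consists of the two pairs of roots, and layer $\ell+1$ consists of the successors of the nodes in layer $\ell$.

Put $\life(\nu)=0$ if $\nu$ lies in layer $k$ or contains no match. Otherwise, put $\life(\nu)=1+\life(\cont(\nu))$, where an undefined node has life $0$. This number can be computed in logarithmic space by iterating $\cont$.

We traverse the layers and \emph{keep} at most one node of each direction. In layer $0$, we keep both nodes. In layer $\ell+1$, the \emph{candidates} are the successors of the nodes kept in layer $\ell$. For each direction, we keep a candidate of maximal life. We claim the following for every node $\nu$ of every layer.
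\begin{enumerate}
\item It arises from a pair of roots or from a candidate by iterating $\cont$.
\item If $\life(\nu)\ge1$, then a node of its layer and direction is kept, and this node has life at least $\life(\nu)$.
\end{enumerate}
This is clear in layer $0$. Let $\nu$ be a successor of $\mu$. Then $\life(\mu)\ge1$, so by induction there is a kept node $\mu^*$ with the same direction and $\life(\mu^*)\ge\life(\mu)$. If $\nu\ne\cont(\mu)$, then $\nu$ is a successor of $\mu^*$ by Lemma~\ref{l:key}. So $\nu$ is a candidate, and both claims hold. If $\nu=\cont(\mu)$, the first claim follows by induction. If, in addition, $\life(\nu)\ge1$, then $\life(\mu^*)\ge1+\life(\nu)\ge2$. Hence, $\cont(\mu^*)$ is a candidate with life at least $\life(\nu)$, which gives the second claim.

We thus obtain layer $k$ by iterating $\cont$ on the pairs of roots and on all candidates. At any time, only a constant number of nodes and counters is stored.
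\end{proof}

\section{Nondeterministic Logarithmic Space}

Theorem~\ref{thm:levels} allows a constant number of turns, and Theorem~\ref{thm:da} does not count them at all. We now show that counting turns up to a given bound is as hard as directed reachability.

\begin{theorem}\label{thm:nl}
If $m$ and the alphabet are part of the input, then the word problem for $\pi$-terms is $\NL$-complete for each of the families $\vR_m$, $\vL_m$, $\vR_m\vee\vL_m$ and $\vI_m$.
\end{theorem}
\begin{proof}
As $\NL$ is closed under complement~\cite{Imm,Sze}, we may consider the failure of the equation. For the upper bound, we guess a path as in Proposition~\ref{p:paths}, storing the current names and the number of turns. For $\vI_m$, we first guess a sequence of corresponding overlaps and decrease $m$ each time. By Lemma~\ref{l:enclosed}, every overlap is stored by two pointers.

For the lower bound, take a graph on $\{0,\dots,d\}$, with $d\ge1$, all of whose edges $(s,j)$ satisfy $s<j$. It is $\NL$-hard to decide whether $d$ is reachable from $0$. Let $b(s,j)=1$ if $s<j$ and $(s,j)$ is not an edge, and let $b(s,j)=0$ otherwise. For $s<j$, put
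\[
c(s,j)=1+b(s,j)-b(s,j-1)\in\{0,1,2\}.
\]
Let $t_j=5(d-j)+2$, $\Sigma_t=\{a_1,\dots,a_t\}$ and $e_t=(a_1\cdots a_t)^\pi$. According as $c(s,j)$ is $0$, $1$ or $2$, let $z_{s,j}$ be $\varepsilon$, $e_{t_j+2}$ or $e_{t_j+4}\,e_{t_j+2}$. Put $z_s=z_{s,s+1}\cdots z_{s,d}$ and define
\begin{align*}
K_d&=(a_1a_2)^\pi, & H_j&=K_j\,e_{t_j}\,e_{t_j+1}\,e_{t_j+3} &&(1\le j\le d),\\
\alpha&=z_0\,H_1\,e_{t_0}, & K_j&=(H_{j+1}\,a_{t_j-1}\,a_{t_j}\,z_j)^\pi &&(1\le j<d).
\end{align*}
We obtain $\beta$ from $\alpha$ by replacing $K_d$ with $(a_2a_1)^\pi$. Both terms are reduced and computable in logarithmic space, and $\al(K_j)=\Sigma_{t_j}$.

The alphabets of all loops form a chain. Adjacent blocks would have incomparable alphabets, so there are no overlaps, and all full pieces are blocks. Every block that meets an occurrence of $K_d$ contains it. The maximal $\Sigma_2$-factor around this occurrence begins with it and also contains the following $e_2$. Hence, a path leads to different labels exactly if it reaches an $X$-ray with loop $K_d$.

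Fix an occurrence $\kappa$ of $K_d$. A path to its $X$-ray visits, for decreasing $t$, those maximal $\Sigma_t$-factors around $\kappa$ that contain a $\Sigma_t$-center. It uses the $X$-ray of such a factor if all these centers lie to the right of $\kappa$, and the $Y$-ray if they all lie to the left. If they lie on both sides, there is no such path. Because of the loop $e_{t_j}$ after $K_j$, the occurrence $\kappa$ must therefore lie in the $\omega$-part of $K_j$ for every $j<d$. We assume this from now on.

Let $0=s_0<s_1<\dots<s_k=d$, where $s_1,\dots,s_{k-1}$ are those $j<d$ for which $\kappa$ does not lie in the first iteration of $K_j$. Every such sequence arises from some $\kappa$. For $s_i<j\le s_{i+1}$, the occurrence of $K_j$ around $\kappa$ is directly preceded by $z_{s_i}$, whose loops have decreasing widths. Let $t_j\le t\le t_j+4$. The maximal $\Sigma_t$-factor around $\kappa$ has a $\Sigma_t$-center on the right exactly if $t\in\{t_j,t_j+1,t_j+3\}$. It has one on the left exactly if $e_t$ occurs in $z_{s_i,j}$. For $t=t_0$, the center is on the right. So the path exists, and its number of turns, counted from the $X$-root, is
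\[
\sum_{i=0}^{k-1}\ \sum_{j=s_i+1}^{s_{i+1}}2\,c(s_i,j)\;=\;2d+2\sum_{i=0}^{k-1}b(s_i,s_{i+1}).
\]
From the $Y$-root, it needs one more turn.

The minimum of this expression is $2d$ if $d$ is reachable from $0$, and it is at least $2d+2$ otherwise. Put $m=2d+3$. By Proposition~\ref{p:paths}, the equation fails in $\vR_m$ if and only if $d$ is reachable, and the same holds for $\vL_m$ and for the join. As there are no overlaps, Lemma~\ref{l:inter} gives the same answer for $\vI_m$.
\end{proof}

\section{Linear Time}

\begin{theorem}\label{thm:time}
The word problems for $\pi$-terms over $\vR_m$, $\vL_m$, $\vR_m\vee\vL_m$ and $\DA$ can be solved in time $\bigO(\sigma^3n)$, and the one over $\vI_m$ in time $\bigO(\sigma^5n)$. The constants do not depend on $m$. In particular, the running time is linear for every fixed alphabet.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:names}, we can construct all rays reachable from the roots, together with their transitions, in time $\bigO(\sigma N)$. We compute the classes of $\sim_m$ on these rays for $m=2,\dots,\sigma+2$ in turn. For each $m$, we process the rays by increasing size of their alphabet.

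Color a ray $r$ by its direction and its label. If its first piece is full, add the $\sim_m$-class of $\dwn(r)$ and, for $m>2$, the $\sim_{m-1}$-class of $\trn(r)$. These classes are already known. By Lemma~\ref{l:full}, two rays are $\sim_m$-equivalent if and only if iterating $\nxt$ produces the same sequence of colors. This is the coarsest partition problem for a single function, which can be solved in linear time~\cite{PTB}. The colors can be numbered in linear time by bucket sorting with one reusable array. Hence, every $m$ takes time $\bigO(N)$, and the total time is $\bigO(\sigma N)=\bigO(\sigma^3n)$. For $\vJ$, the colors are just the labels. This settles the corners, the join levels and $\DA$.

For the intersection levels, Lemma~\ref{l:enclosed} shows that all iterated overlaps are words of enclosed substrings of $\alpha$ or $\beta$. An enclosed substring containing a given symbol is determined by its two bounding letters. So the enclosed substrings have total length $\bigO(\sigma^2n)$. We apply the above algorithm jointly to all of them and to $\alpha$ and $\beta$. In time $\bigO(\sigma^5n)$, this gives their classes in all corners. The ends of their overlaps can be read off the $\nxt$-sequences of their two roots. By Lemma~\ref{l:inter}, the $\vI_m$-class of a term is determined by its classes in $\vR_m$ and $\vL_m$ and by the list of the $\vI_{m-1}$-classes of its overlaps. For $m=2,\dots,\sigma+2$, we sort these lists lexicographically, which takes time $\bigO(\sigma^2n)$ in each round.
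\end{proof}

\end{document}
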